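\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\newtheorem{nota}[prop]{Notation}
\numberwithin{equation}{prop}

\newcommand{\riso}{\overset{\sim}{\longrightarrow}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
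\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title{On the holonomicity of coherent arithmetic $\D$-modules\\ with a Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a smooth formal scheme $\X$ of relative dimension $d\geq 1$ over a complete discrete
valuation ring of characteristic $(0,p)$ with perfect residue field. We decide whether a Frobenius
structure forces a coherent $\D^\dag_{\X,\Q}$-module to be holonomic. For $d\geq 2$ it does not: on
projective space, the dimensions of the nonzero coherent $F$-$\D^\dag$-modules are exactly
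$d,d+1,\dots,2d-1$, and the value $2d$ occurs on no $\X$. The examples are attached to the projective
varieties over $\Q_p$ which have no rational point. In the other direction, we prove that the
top-dimensional characteristic cycle of a non-holonomic coherent $F$-$\D^\dag$-module is a torsion
class in the Chow group of the cotangent bundle. It follows that all coherent $F$-$\D^\dag$-modules
are holonomic when the special fibre is projective with ample cotangent bundle.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $\V$ of characteristic $0$ whose residue field $k$ is perfect
of characteristic $p$, a power $q=p^s$ with $s\geq1$, and an automorphism $\sigma$ of $\V$ lifting the
$q$-th power map of $k$. Let $\X$ be a smooth formal $\V$-scheme whose special fibre $X$ has dimension
$d\geq 1$, and let $\D^\dag_{\X,\Q}$ be Berthelot's sheaf of differential operators (\cite{Be1}). By a
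\emph{coherent $F$-module} we mean a coherent $\D^\dag_{\X,\Q}$-module $\E$ together with an
isomorphism $\E\riso F^*\E$. Using Frobenius descent, Berthelot attaches to such a module a
characteristic variety $\Car(\E)\subset T^*X$. Its dimension, written $\dim\E$, is at least $d$ when
$\E\neq0$, and $\E$ is \emph{holonomic} when $\dim\E\leq d$ (see \cite[5.2, 5.3]{Be3}).

In the presence of a Frobenius structure, the finiteness conditions of the theory tend to coincide.
When $\X$ is projective, holonomicity, overcoherence and overholonomicity are equivalent and are
preserved by the cohomological operations, by the work of Caro and Tsuzuki (\cite{CT}, \cite{Ca3}).
The weakest condition, coherence, is missing from this list. Caro's criteria deduce holonomicity from
further finiteness hypotheses, which bear on extraordinary fibres (\cite[\S2]{Ca1}) or on
localisations along divisors (\cite{Ca4}). In characteristic $p$, on the other hand, compatibility
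with Frobenius and finite generation are enough: Lyubeznik's $F$-finite modules have finite length
over the ring of differential operators (\cite[\S5]{Ly}), and they behave like holonomic modules (see
\cite{Bo}). This leads to two questions.

{\it $1^{\circ}$) The local question.} Is every coherent $F$-module holonomic? If not, which values can
$\dim\E$ take? To our knowledge, neither a proof nor a counterexample was available. A positive answer
would have given, on projective formal schemes, a description of the stable category of $p$-adic
coefficients by coherence alone.

{\it $2^{\circ}$) The global question.} When $X$ is projective, does the answer depend on the geometry
of $X$?

\medskip

We answer both questions. The paper has two parts.

The first part constructs counterexamples. Let $\theta_i=t_i\partial_i$ be the Euler vector fields on
$\hP^d_\V$, or on any smooth toric formal scheme. Let $I\subsetneq\Q_p[x_1,\dots,x_d]$ be a homogeneous
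ideal, and put
$$\M(I):=\D^\dag_{\X,\Q}\big/\textstyle\sum_{f\in I}\D^\dag_{\X,\Q}\,f(\theta_1,\dots,\theta_d).$$
We prove that the map $\M(I)\to F^*\M(I)$ sending $1$ to $1\otimes1$ is an isomorphism if and only if
$I$ has no zero in $\mathbb{P}^{d-1}(\Q_p)$, and that in this case
$\dim\M(I)=d+\dim\Q_p[x]/I$ (see \ref{main1}). Thus the Frobenius structure depends only on the
rational zeros of $I$, whereas the dimension counts all its geometric zeros. For instance, the single
equation $\theta_1^2-p\,\theta_2^2$ defines a coherent $F$-module of dimension $3$ on the projective
plane. Norm forms give every dimension from $d$ to $2d-1$, on $\hP^d_\V$ and locally on every $\X$
(\ref{alldim}). Those of dimension $>d$ have infinite length and infinite-dimensional extraordinary
fibres (\ref{length}). In particular, holonomicity cannot be replaced by coherence in the stability
theorems recalled above.

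The second part deals with an arbitrary coherent $F$-module $\E$. If $n:=\dim\E>d$, we show that the
$n$-dimensional part of its characteristic cycle vanishes in $\CH_n(T^*X)_\Q$ (see \ref{main2}). Since
this cycle is effective and nonzero, two consequences follow (\ref{bounds}).

$(a)$ One always has $\dim\E\leq 2d-1$. So the list of dimensions found in the first part is complete,
and the local question has a positive answer exactly when $d=1$. This bound amounts to a comparison of
generic ranks, and for curves it may be known to specialists.

$(b)$ If $X$ is projective and $\Omega^1_X$ is ample, every coherent $F$-module on $\X$ is holonomic.
Ampleness cannot be replaced by nefness or by global generation, because there are counterexamples on
ordinary abelian varieties (\ref{abelian}).

As an application, we push the examples forward along closed immersions of special fibres, which need
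not lift. One finds that, for $d\geq3$, the conclusion of $(b)$ is destroyed by blowing up a single
point (\ref{blowup}).

Both parts rest on Berthelot's description of the differential operators of level $m+s$ in terms of
those of level $m$ (\cite[2.5.2]{Be2}, made explicit by Garnier in \cite{Ga}). In the first part it
sorts exponents by their residue modulo $q$, as in Dwork's treatment of the functions $t^\alpha$. In
the second part it plays the role that Frobenius plays in the classical vanishing of the Chern classes
of stratified bundles (\cite{Gi}).

\section*{Conventions}

\indent

$\bullet$ We write $\pi$ for a uniformiser of $\V$ and $K$ for its fraction field. Formal schemes are
smooth, separated, quasi-compact and connected. A gothic letter stands for a formal scheme, and the
same letter in italics for its special fibre. The index $\Q$ means tensor product with $\Q$.

$\bullet$ Modules are left modules. The sheaves of operators of level $m$ are $\D^{(m)}_X$ on $X$ and
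$\hD^{(m)}_\X$, which is $\pi$-adically complete, on $\X$. Local coordinates $t_1,\dots,t_d$ give the
usual operators $\partial^{\langle n\rangle_{(m)}}$, for $n\in\N^d$ (\cite[2.2]{Be1}). We use
multi-index notation, and we put $[N]:=\{0,\dots,N-1\}^d$.

$\bullet$ The absolute Frobenius of $X$ is $F_X$. A \emph{lifting of Frobenius} is a $\sigma$-linear
endomorphism $F$ of $\X$ which reduces to $F_X^s$. Since $k$ is perfect and $\sigma$ is bijective, the
results of \cite{Be2} on the relative Frobenius carry over to these morphisms.

$\bullet$ The tangent sheaf of $X$ is $\mathcal{T}_X$, and
$\varpi\colon T^*X=\mathrm{Spec}(\Sym\mathcal{T}_X)\to X$ is the total space of $\Omega^1_X$.

\section{Construction of coherent $F$-modules which are not holonomic}

{\bf Outline of the chapter.} A module defined by polynomials in the Euler operators splits, after
Frobenius descent, into $q^d$ modules of the same kind (\ref{split}). We determine which summands
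vanish (\ref{vanish}), and we compute their characteristic varieties at level $0$ (\ref{level0}).
Theorem \ref{main1} follows from these three statements.

\subsection{Frobenius descent and characteristic varieties}

\begin{para}[The functor $F^*$]\label{descent}
For $m,j\geq0$, the functor $F_X^{j*}$ is an equivalence from coherent $\D^{(m)}_X$-modules to coherent
$\D_X^{(m+j)}$-modules (\cite[2.3.6]{Be2}). In local coordinates, the action is given by the Leibniz
rule and by the formula (\cite[2.2.4]{Be2})
\begin{equation}\label{action}
\partial^{\langle n\rangle_{(m+j)}}(1\otimes e)=
\begin{cases}
1\otimes\partial^{\langle l\rangle_{(m)}}e&\text{if } n=p^jl \text{ with } l\in\N^d,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

There is an integer $m_0$, depending only on $\V$, with the following property (\cite[2.2, 4.1]{Be2}).
For $m\geq m_0$, the inverse image by a lifting of Frobenius takes coherent $\hD^{(m)}_\X$-modules to
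coherent $\hD^{(m+s)}_\X$-modules, and up to canonical isomorphism it does not depend on the lifting.
By gluing, one gets an exact and faithful functor $F^*$ even when there is no global lifting. It
reduces to $F_X^{s*}$ modulo $\pi$ and commutes with extension of the level, so it is also defined on
$\D^\dag_{\X,\Q}$-modules. If $\X$ and a global lifting $F$ come from $W(k)$ by extension of scalars,
as in all our examples, the functor attached to $F$ is defined at every level $m\geq0$.
\end{para}

\begin{para}[Characteristic varieties]\label{car}
Let $\E$ be a coherent $F$-module and let $m\geq m_0$. By \cite[4.5.4]{Be2}, there are a coherent
$\hD^{(m)}_{\X,\Q}$-module $\E^{(m)}$ and an isomorphism
\begin{equation}\label{model}
\hD^{(m+s)}_{\X,\Q}\otimes_{\hD^{(m)}_{\X,\Q}}\E^{(m)}\riso F^*\E^{(m)}
\end{equation}
which give back $\E$ and its Frobenius structure by extension to $\D^\dag_{\X,\Q}$. This pair is unique
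up to isomorphism, and we call it the \emph{model of level $m$} of $\E$.

Choose a \emph{lattice} of $\E^{(m)}$, that is, a coherent $\hD^{(m)}_\X$-module $\cL$ without
$\pi$-torsion such that $\cL_\Q=\E^{(m)}$ (\cite[3.4.5]{Be1}). Write $\cL/\pi\cL\cong F_X^{m*}\cN$,
where $\cN$ is a coherent $\D_X^{(0)}$-module, and choose a good filtration on $\cN$. Then $\gr\cN$ is
a coherent sheaf on $T^*X$. Its support is a closed conical subset which does not depend on the
choices. This is $\Car(\E)$ (\cite[5.2]{Be3}), up to the identification of $X$ with its Frobenius
twists, which does not affect dimensions. The construction is local on $\X$ and commutes with \'etale
inverse images. Bernstein's inequality states that $\dim\E\geq d$ if $\E\neq0$ (\cite[5.3.4]{Be3}).

If $\E\neq0$ and $n=\dim\E$, we denote by $\CC(\E)$ the $n$-dimensional cycle of the sheaf $\gr\cN$.
It is effective and nonzero, and its components are conical.
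\end{para}

\subsection{An explicit form of the descent isomorphism}

The next lemma is a form of \cite[2.5.2]{Be2} (see also \cite{Ga}). We give the proof because we need
the formula for the isomorphism.

\begin{lemm}\label{rho}
\begin{enumerate}
\item Let $m,j\geq0$, and regard $F_X^{j*}\D^{(m)}_X$ as an $\cO_X$-module by right multiplication. The
map
$$\rho\colon\D_X^{(m+j)}\longrightarrow\sHom_{\cO_X}\bigl(F^j_{X*}\cO_X,\,F_X^{j*}\D_X^{(m)}\bigr),
\qquad\rho(P)(g)=P\cdot(g\otimes1),$$
is an isomorphism of left $\D_X^{(m+j)}$-modules, and $\rho(Ph)(g)=\rho(P)(hg)$ for $h\in\cO_X$.
\item Suppose that $\X$ has coordinates $t_1,\dots,t_d$ and a lifting of Frobenius $F$, and that $F^*$
is defined at level $m$. The maps $\rho_a(P):=P\cdot(t^a\otimes1)$ define an isomorphism of left
$\hD^{(m+s)}_\X$-modules
$$(\rho_a)_a\colon\hD^{(m+s)}_\X\riso\bigoplus_{a\in[q]}F^*\hD^{(m)}_\X.$$
\end{enumerate}
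\end{lemm}

\begin{proof}
1) Only the bijectivity needs a proof, and it is local. In coordinates, the $t^a$ with $a\in[p^j]$
form a basis of $F^j_{X*}\cO_X$. Let $a,b\in[p^j]$ and $l\in\N^d$, and expand
$\partial^{\langle b+p^jl\rangle_{(m+j)}}(t^a\otimes1)$ by the Leibniz rule. By \eqref{action}, the
term in which $\partial^{\langle i\rangle_{(m+j)}}$ is applied to $t^a$ vanishes unless $i\leq a$ and
$i\equiv b\bmod p^j$, which forces $i=b$. The Leibniz coefficient of that term is $1$, and
$\partial^{\langle b\rangle_{(m+j)}}=\partial^{[b]}$. Therefore
$$\partial^{\langle b+p^jl\rangle_{(m+j)}}(t^a\otimes1)
=\binom{a}{b}t^{a-b}\otimes\partial^{\langle l\rangle_{(m)}}.$$
The source and the target of $\rho$ are free left $\cO_X$-modules, with bases indexed by the pairs
$(b,l)$ and $(a,l)$. The matrix of $\rho$ is block diagonal with respect to $l$, and each block is
triangular with $1$ on the diagonal.

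2) On an affine open subset, both sides are $\pi$-adically complete and have no $\pi$-torsion. Modulo
$\pi$, the map is that of 1) with $j=s$.
\end{proof}

\subsection{Modules defined by polynomials in the Euler operators}

\begin{nota}\label{toric}
In this section and the next, $\X$ is the completion of a smooth toric variety over $\V$, with open
torus $\T=\mathrm{Spf}\,\V\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$. We equip it with the lifting of
Frobenius given by $F^*(t_i)=t_i^q$. The vector fields $\theta_i=t_i\partial_i$ extend to $\X$ and
commute with each other. Letting $x_i$ act by right multiplication by $\theta_i$ makes $\hD^{(m)}_\X$ a
right module over $\Z_p[x]=\Z_p[x_1,\dots,x_d]$. For an ideal $J\subset\Q_p[x]$, we put
$$\M^{(m)}(J):=\hD^{(m)}_{\X,\Q}\otimes_{\Q_p[x]}\Q_p[x]/J,\qquad
\M(J):=\D^\dag_{\X,\Q}\otimes_{\Q_p[x]}\Q_p[x]/J.$$
These modules are finitely presented, hence coherent. For $n\geq1$ and $b\in[q^n]$, we put
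$$J_{b,n}:=\{f(b+q^nx)\ :\ f\in J\}.$$
This ideal is the image of $J$ under an automorphism of $\Q_p[x]$.

Until the end of the present section we take $\X=\hA^d_\V$.
\end{nota}

\begin{prop}\label{split}
For every $m\geq0$ there is an isomorphism
\begin{equation}\label{split1}
\M^{(m+s)}(J)\riso\bigoplus_{a\in[q]}F^*\M^{(m)}(J_{a,1}),\qquad 1\longmapsto(t^a\otimes1)_a.
\end{equation}
Consequently $\M(J)\cong\bigoplus_{a\in[q]}F^*\M(J_{a,1})$ and, for every $n\geq1$,
\begin{equation}\label{splitn}
\M^{(ns)}(J)\cong\bigoplus_{b\in[q^n]}(F^*)^n\M^{(0)}(J_{b,n}).
\end{equation}
\end{prop}

\begin{proof}
In $F^*\hD^{(m)}_\X$, the chain rule gives
$$\theta_i(t^a\otimes Q)=a_it^a\otimes Q+q\,t^at_i^q\otimes\partial_iQ=t^a\otimes(a_i+q\theta_i)Q.$$
Since $\sigma$ fixes $\Z_p$, we get $f(\theta)(t^a\otimes1)=t^a\otimes f(a+q\theta)$ for all
$f\in\Q_p[x]$. The left and right actions on $F^*\hD^{(m)}_{\X,\Q}$ commute, so
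$$\rho_a\bigl(P\,f(\theta)\bigr)=\rho_a(P)\,f(a+q\theta).$$
Let $f_1,\dots,f_r$ generate $J$. The module $\M^{(m+s)}(J)$ is the cokernel of the map
$(P_i)_i\mapsto\sum_iP_if_i(\theta)$. Lemma \ref{rho} identifies this map with the direct sum, over
$a\in[q]$, of the images under $F^*$ of the maps $(Q_i)_i\mapsto\sum_iQ_if_i(a+q\theta)$. Taking
cokernels gives \eqref{split1}. The other two isomorphisms follow by passing to the limit over $m$ and
by induction on $n$.
\end{proof}

\begin{lemm}\label{vanish}
If $J$ has no zero in $\Z_p^d$, then $\M^{(m)}(J)=0$ for all large $m$. If $J$ has a zero in $\Z_p^d$,
then $\M(J)|_\T\neq0$.
\end{lemm}

\begin{proof}
Suppose that $J$ has no zero in $\Z_p^d$, and choose generators $f_1,\dots,f_r\in\Z_p[x]$ of $J$. By
compactness, there is an $n\geq 1$ such that $\max_i|f_i(b)|>|q^n|$ for all $b\in\Z_p^d$. For each
$b\in[q^n]$ there is thus an $i$ with $f_i(b)\neq0$ and
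$$f_i(b+q^nx)\in f_i(b)\cdot(1+p\,\Z_p[x]).$$
As $\hD^{(0)}_\X$ is $p$-adically complete, the operator $f_i(b+q^n\theta)$ is invertible in
$\hD^{(0)}_{\X,\Q}$. So every summand of \eqref{splitn} vanishes, and $\M^{(m)}(J)=0$ for $m\geq ns$.

Suppose now that $\beta\in\Z_p^d$ is a zero of $J$. Since $\binom{\beta}{l}\in\Z_p$ for all $l\in\N^d$,
the formulas $\partial^{[l]}t^\beta=\binom{\beta}{l}t^{-l}\,t^\beta$ make the free module of rank one
$\cO_\T\,t^\beta$ a $\hD^{(m)}_\T$-module, compatibly for all $m$. We have
$f(\theta)t^\beta=f(\beta)t^\beta=0$ for $f\in J$. Hence $1\mapsto t^\beta$ defines a nonzero map
$\M(J)|_\T\to\cO_{\T,\Q}\,t^\beta$.
\end{proof}

\begin{lemm}\label{level0}
\begin{enumerate}
\item The sheaf $\hD^{(0)}_\X$ is flat over $\Z_p[x]$, and $\D^\dag_{\X,\Q}$ is flat over $\Q_p[x]$.
\item Let $J$ be a proper ideal, let $r=\dim\Q_p[x]/J$, and let $R$ be the image of $\Z_p[x]$ in
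$\Q_p[x]/J$. Then $\cL(J):=\hD^{(0)}_\X\otimes_{\Z_p[x]}R$ is a lattice of $\M^{(0)}(J)$, and the
characteristic variety of the $\D_X^{(0)}$-module $\cL(J)/\pi\cL(J)$ has dimension at most $d+r$.
\item If moreover $J$ is homogeneous, the part of this variety above the torus has dimension $d+r$.
\end{enumerate}
\end{lemm}

\begin{proof}
1) Let $W$ be the Weyl algebra over $\V$ on the $t_i$ and the $\partial_i$, filtered by the order, so
that $\gr W=\V[t,\xi]$. The monomials $t^a\xi^b$ such that $a_ib_i=0$ for all $i$ form a basis of
$\V[t,\xi]$ over $\V[t_1\xi_1,\dots,t_d\xi_d]$. The corresponding operators $t^a\partial^b$ therefore
form a basis of $W$ as a filtered right $\V[\theta]$-module. In particular, $W$ is flat over $\Z_p[x]$.
For $h\in\V[t]$, the sections of $\hD^{(0)}_\X$ on the open subset where $h$ is invertible form the
$\pi$-adic completion of the noetherian ring $W[1/h]$. This completion is flat over $W[1/h]$
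(\cite[3.2.3]{Be1}), hence over $W$. Finally, $\D^\dag_{\X,\Q}$ is flat over $\hD^{(0)}_{\X,\Q}$
(\cite[3.5.4]{Be1}).

2) and 3) The ring $R$ has no $p$-torsion, so by 1) neither has $\cL(J)$. Filter $\overline R:=R/pR$ by
the degree. The filtered basis above shows that, for the good filtration defined by the generator $1$,
$$\gr\bigl(\cL(J)/\pi\cL(J)\bigr)=k[t,\xi]\otimes_{\mathbb{F}_p[x]}\gr\overline R,
\qquad x_i\longmapsto t_i\xi_i.$$
The map $T^*\mathbb{A}^d_k\to\mathbb{A}^d_k$ given by $(t,\xi)\mapsto(t_i\xi_i)_i$ is surjective with
fibres of dimension $d$, and so is its restriction above the torus. So the characteristic variety is
empty if $\overline R=0$. Otherwise it has dimension $d+\dim\overline R$, and so has its part above the
torus.

The image in $R$ of the polynomials of degree $\leq N$ is a free $\Z_p$-module. Its rank is the
dimension of the part of degree $\leq N$ of $\Q_p[x]/J$, and it maps onto the part of degree $\leq N$
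of $\overline R$. Comparing the growth in $N$ gives $\dim\overline R\leq r$. If $J$ is homogeneous,
then $R$ is graded with free homogeneous components. The rings $\overline R$ and $\Q_p[x]/J$ then have
the same Hilbert function, and $\dim\overline R=r$.
\end{proof}

\subsection{Frobenius structure and dimension in the case of an anisotropic ideal}

We return to an arbitrary toric $\X$ as in \ref{toric}.

\begin{defi}
A proper homogeneous ideal $I\subset\Q_p[x]$ is \emph{anisotropic} if its only zero in $\Q_p^d$ is the
origin.
\end{defi}

Let $I$ be any proper homogeneous ideal. In $F^*\M(I)$ we have
$f(\theta)(1\otimes1)=1\otimes f(q\theta)=0$ for every $f\in I$. So there is a unique
$\D^\dag_{\X,\Q}$-linear map $\Phi_I\colon\M(I)\to F^*\M(I)$ such that $\Phi_I(1)=1\otimes1$.

\begin{theo}\label{main1}
The map $\Phi_I$ is an isomorphism if and only if $I$ is anisotropic. In this case, the coherent
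$F$-module $(\M(I),\Phi_I)$ satisfies
$$\dim\M(I)=d+\dim\Q_p[x]/I,$$
and its restriction to any nonempty open subset of $\X$ has the same dimension.
\end{theo}

\begin{proof}
Each toric chart of $\X$ is an open subset of $\hA^d_\V$ containing $\T$, with monomial coordinates.
The Euler fields of these coordinates are obtained from the $\theta_i$ by a matrix of
$\mathrm{GL}_d(\Z)$. Such a change of variables preserves homogeneity, anisotropy and dimension. We may
therefore suppose $\X=\hA^d_\V$, provided that we detect the failure of bijectivity on $\T$.

1) As $I$ is homogeneous, $I_{0,1}=I$, and $\Phi_I$ is the projection onto the summand $a=0$ in the
decomposition of \ref{split}.

Suppose that $I$ is not anisotropic. After scaling, it has a zero
$\alpha\in\Z_p^d\setminus p\Z_p^d$. Write $\alpha=a+q\beta$ with $a\in[q]$ and $\beta\in\Z_p^d$. Then
$a\neq0$, and $\beta$ is a zero of $I_{a,1}$. By \ref{vanish}, the summand $F^*\M(I_{a,1})$ is nonzero
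on $\T$. Hence $\Phi_I|_\T$ is not injective.

Suppose that $I$ is anisotropic. For $a\in[q]\setminus\{0\}$, the set $a+q\Z_p^d$ does not contain the
origin, so $I_{a,1}$ has no zero in $\Z_p^d$. By \ref{vanish}, for all large $m$ the isomorphism
\eqref{split1} reduces to
$$\M^{(m+s)}(I)\riso F^*\M^{(m)}(I),\qquad 1\longmapsto1\otimes1.$$
Thus $\Phi_I$ is an isomorphism, and $\M^{(m)}(I)$ is the model of level $m$ of $\M(I)$ for all large
$m$.

2) Let $I$ be anisotropic, put $r=\dim\Q_p[x]/I$, and take $m=ns$ with $n$ large. By \eqref{splitn} and
\ref{level0}, the module $(F^*)^n\bigoplus_b\cL(I_{b,n})$ is a lattice of $\M^{(m)}(I)$. Its reduction
modulo $\pi$ is $F_X^{m*}\cN$, where
$$\cN=\bigoplus_{b\in[q^n]}\cL(I_{b,n})/\pi\cL(I_{b,n}).$$
All the rings $\Q_p[x]/I_{b,n}$ have dimension $r$, and $I_{0,n}=I$ is homogeneous. By \ref{level0},
the characteristic variety of $\cN$ has dimension $d+r$. The proof of \ref{level0} shows that, above
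the torus and in the coordinates $(t_i,t_i\xi_i)$, it is the product of $T$ with a cone of dimension
$r$. This gives the last assertion.
\end{proof}

\begin{coro}\label{alldim}
Let $n$ be an integer with $d\leq n\leq2d-1$.
\begin{enumerate}
\item Every smooth toric formal scheme of relative dimension $d$, and in particular $\hP^d_\V$, carries
a coherent $F$-module of dimension $n$.
\item In any smooth formal scheme of relative dimension $d$, every point has an open neighbourhood
which carries a coherent $F$-module of dimension $n$.
\end{enumerate}
\end{coro}

\begin{proof}
Put $r=n-d$. Let $N(x_1,\dots,x_{r+1})$ be the norm form of a field extension of $\Q_p$ of degree
$r+1$, written in some basis. The ideal $I=(N,x_{r+2},\dots,x_d)$ is anisotropic and
$\dim\Q_p[x]/I=r$. So 1) follows from \ref{main1}. For 2), choose a neighbourhood with an \'etale
morphism to $\hA^d_\V$ and take the inverse image of $\M(I)$.
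\end{proof}

\begin{coro}\label{length}
Let $I$ be an anisotropic ideal with $\dim\Q_p[x]/I\geq1$.
\begin{enumerate}
\item The module $\M(I)$ has infinite length in the category of coherent $F$-modules.
\item Let $\iota\colon\mathrm{Spf}\,\V\to\X$ be the unit section of $\T$. The $K$-vector space
$H^d(\iota^!\M(I))$ has infinite dimension. Hence coherent $F$-complexes are not stable under
extraordinary inverse images.
\end{enumerate}
\end{coro}

\begin{proof}
Put $\mathfrak n=(x_1,\dots,x_d)$, and let $h(j)$ be the dimension of the part of degree $j$ of
$\Q_p[x]/I$. By hypothesis, $h(j)\geq1$ for all $j\geq0$. The ideals $I+\mathfrak n^j$, for $j\geq1$,
are anisotropic, and the surjections $\M(I)\to\M(I+\mathfrak n^j)$ commute with the Frobenius
structures. By flatness (\ref{level0}), there are exact sequences of $\D^\dag_{\X,\Q}$-modules
$$0\longrightarrow\M(\mathfrak n)^{h(j)}\longrightarrow\M(I+\mathfrak n^{j+1})\longrightarrow
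\M(I+\mathfrak n^j)\longrightarrow0.$$
Now $\M(\mathfrak n)|_\T=\D^\dag_{\T,\Q}/\sum_i\D^\dag_{\T,\Q}\partial_i=\cO_{\T,\Q}$
(\cite[3.2.2]{Be0}). Hence $\M(I+\mathfrak n^j)|_\T$ is locally free over $\cO_{\T,\Q}$, of rank
$h(0)+\dots+h(j-1)$. These ranks increase strictly, which proves 1). The space $H^d(\iota^!\M(I))$ is
the fibre $\M(I)/\sum_i(t_i-1)\M(I)$. It maps onto the fibre of $\M(I+\mathfrak n^j)$ for every $j$,
which proves 2).
\end{proof}

\subsection{The case of an ordinary abelian variety}

\begin{prop}\label{abelian}
Suppose that $k$ is algebraically closed, $\V=W(k)$ and $s=1$. Let $\X$ be the canonical lifting of an
ordinary abelian variety of dimension $d$. Then $\X$ carries a coherent $F$-module of dimension $2d-1$.
\end{prop}

\begin{proof}
Let $F$ be the canonical lifting of Frobenius (see \cite[Appendix]{MS}). Since $X$ is ordinary,
$p^{-1}F^*$ is a $\sigma$-linear bijection of the module of invariant $1$-forms. This module therefore
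has a basis $\omega_1,\dots,\omega_d$ such that $F^*\omega_i=p\,\omega_i$. Let
$\theta_1,\dots,\theta_d$ be the dual basis of invariant vector fields. They commute, and in
$F^*\hD^{(m)}_\X$ the chain rule reads
\begin{equation}\label{chainab}
\theta_i(g\otimes Q)=\theta_i(g)\otimes Q+g\otimes p\,\theta_iQ.
\end{equation}
Let $N\in\Z_p[x]$ be the norm form of the unramified extension of $\Q_p$ of degree $d$, in a basis of
its ring of integers. Then $N(a)$ is a unit for all $a\in[p]\setminus\{0\}$. Put
$\M^{(m)}:=\hD^{(m)}_{\X,\Q}/\hD^{(m)}_{\X,\Q}N(\theta)$.

Consider the map $\rho_0\colon\hD^{(m+1)}_\X\to F^*\hD^{(m)}_\X$ given by $P\mapsto P\cdot(1\otimes1)$.
It is surjective by \ref{rho}. By \eqref{chainab}, we have
$\rho_0(PN(\theta))=\rho_0(P)\,p^dN(\theta)$. So the kernel $\mathcal K$ of $\rho_0$ is stable under
right multiplication by $N(\theta)$. We claim that this multiplication is bijective on $\mathcal K$.

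The claim is local. Modulo $p$, the map $p^{-1}F^*$ induces the inverse Cartier operator. So the
reductions of the $\omega_i$ are fixed by the Cartier operator, and they are locally logarithmic. We
may thus choose invertible functions $t_i$ such that $\omega_i\equiv dt_i/t_i\bmod p$. These are local
coordinates, and $\theta_i(t^a)\equiv a_it^a\bmod p$. By \ref{rho}, the maps $\rho_a$ with $a\neq0$
identify $\mathcal K$ with $\bigoplus_{a\neq0}F^*\hD^{(m)}_\X$. By \eqref{chainab}, we have
$\rho_a(PN(\theta))\equiv N(a)\rho_a(P)\bmod p$. Since the $N(a)$ are units, the claim follows by
$p$-adic completeness.

The snake lemma now gives isomorphisms $\M^{(m+1)}\riso F^*\M^{(m)}$ for all $m\geq0$, each sending $1$
to $1\otimes 1$. Hence $\D^\dag_{\X,\Q}/\D^\dag_{\X,\Q}N(\theta)$ is a coherent $F$-module whose model
of level $m\geq m_0$ is $(F^*)^m\M^{(0)}$. The operator $N(\theta)$ is not a zero divisor in
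$\D^{(0)}_X$, so $\hD^{(0)}_\X/\hD^{(0)}_\X N(\theta)$ is a lattice of $\M^{(0)}$. In \ref{car} we may
therefore take $\cN=\D_X^{(0)}/\D_X^{(0)}N(\theta)$. Its characteristic variety is the hypersurface of
$T^*X=X\times\mathbb{A}^d_k$ defined by the reduction of $N$.
\end{proof}

\section{Vanishing of the characteristic cycle and holonomicity in the case of an ample cotangent
bundle}

In this chapter $\X$ is arbitrary, of relative dimension $d\geq1$. We do not assume that Frobenius
lifts to $\X$.

\subsection{Grothendieck groups of $\D$-modules on the special fibre}

\begin{nota}
For a $k$-scheme $Y$ of finite type, let $G(Y)$ be the Grothendieck group of coherent sheaves on $Y$,
tensored with $\Q$. The Riemann--Roch map $\tau\colon G(Y)\to\CH_*(Y)_\Q$ is an isomorphism and
commutes with proper direct images. If the support of a coherent sheaf $\mathcal G$ has dimension
$\leq n$, then $\tau[\mathcal G]$ is the $n$-dimensional cycle of $\mathcal G$ plus terms of lower
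dimension (\cite[Theorem 18.3, Corollary 18.3.2, Example 18.3.11]{Fu}).

Since $X$ is regular and separated, $G(X)$ is also the Grothendieck group of vector bundles, tensored
with $\Q$. It thus has a duality $\kappa\mapsto\kappa^\vee$. Let $G^{(m)}$ be the Grothendieck group of
coherent $\D_X^{(m)}$-modules, tensored with $\Q$. For a vector bundle $\cH$ on $X$, we put
$$\ind_m(\cH):=\D^{(m)}_X\otimes_{\cO_X}\cH^\vee=\sHom_{\cO_X}(\cH,\D_X^{(m)}),$$
where $\cO_X$ acts on $\D_X^{(m)}$ on the right. This exact functor induces a linear map
$\ind_m\colon G(X)\to G^{(m)}$.

The class of $\gr\cN$ does not depend on the good filtration, and it is additive in $\cN$. We get a
linear map $\gr\colon G^{(0)}\to G(T^*X)$ such that
\begin{equation}\label{grind}
\gr(\ind_0\kappa)=\varpi^*(\kappa^\vee).
\end{equation}
\end{nota}

The following lemma is standard; compare \cite{Ku}.

\begin{lemm}\label{eigen}
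The endomorphism $F_{X*}$ of $G(X)$ is bijective. For every $j\geq1$, the subspace fixed by $F_{X*}^j$
is spanned by the classes $[k(y)]$ of the closed points $y$ of $X$.
\end{lemm}

\begin{proof}
The morphism $F_X$ is the relative Frobenius followed by an isomorphism of schemes lying over an
automorphism of $k$. Hence $\tau$ commutes with $F_{X*}$. Since $k$ is perfect, $F_{X*}$ is
multiplication by $p^i$ on $\CH_i(X)_\Q$. Finally, $\tau[k(y)]=[y]$.
\end{proof}

\begin{lemm}\label{indfrob}
For $m,j\geq0$, we have $\ind_{m+j}=F_X^{j*}\circ\ind_m\circ F^j_{X*}$.
\end{lemm}

\begin{proof}
Let $\cH$ be a vector bundle. Then $F^j_{X*}\cH$ is also a vector bundle. By the first part of
\ref{rho} and by adjunction, there are isomorphisms of left $\D_X^{(m+j)}$-modules
$$\sHom_{\cO_X}(\cH,\D_X^{(m+j)})\cong\sHom_{\cO_X}\bigl(F^j_{X*}\cH,\,F_X^{j*}\D_X^{(m)}\bigr)
\cong F_X^{j*}\bigl(\D_X^{(m)}\otimes_{\cO_X}(F^j_{X*}\cH)^\vee\bigr).\qedhere$$
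\end{proof}

\begin{lemm}\label{indiso}
For every $m\geq0$, the map $\ind_m\colon G(X)\to G^{(m)}$ is bijective.
\end{lemm}

\begin{proof}
By \ref{descent}, \ref{eigen} and \ref{indfrob}, it is enough to treat $m=0$. This case is a sheaf
version of Quillen's theorem on filtered rings (\cite[\S6]{Qu}), and we recall the argument. The
injectivity follows from \eqref{grind}, because pullback by the zero section is a left inverse of
$\varpi^*$.

For the surjectivity, let $\cN$ be a coherent $\D_X^{(0)}$-module with a good filtration. Choose
finitely many vector bundles $\cH_j$ and surjections $\cH_j\to\Fil_j\cN$ such that the map
$\bigoplus_j\D_X^{(0)}\otimes\cH_j\to\cN$, with $\cH_j$ placed in degree $j$, is surjective on graded
modules. We may replace $\cN$ by the kernel of this map, with the induced filtration. As $T^*X$ is
regular of dimension $2d$, after $2d$ such steps we may assume that $\gr\cN$ is locally free on $T^*X$.

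Put $\mathcal S=\Sym\mathcal T_X$, and let $\mathcal S_+$ be its ideal of elements of positive degree.
Then $\gr\cN/\mathcal S_+\gr\cN$ is a graded vector bundle on $X$. Over each affine open subset of $X$,
the graded projective module $\gr\cN$ is isomorphic to
$\mathcal S\otimes_{\cO_X}(\gr\cN/\mathcal S_+\gr\cN)$. Suppose $\cN\neq0$, and let $j$ be the smallest
index such that $\Fil_j\cN\neq0$. It follows that $\Fil_j\cN$ is a vector bundle, that
$\D_X^{(0)}\otimes\Fil_j\cN\to\cN$ is injective on graded modules, and that the graded module of its
cokernel is locally free of smaller rank. We conclude by induction on this rank.
\end{proof}

\subsection{The class of a coherent $F$-module}

\begin{para}\label{lambda}
On an affine open subset of $X$, the ring of sections of $\D_X^{(m)}$ has global dimension at most $2d$
(\cite[4.4.3]{Be2}). The functor $\D_X^{(m+s)}\otimes^{\mathbb L}_{\D_X^{(m)}}-$ therefore induces a
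linear map $\lambda\colon G^{(m)}\to G^{(m+s)}$. Since the modules $\ind_m(\cH)$ are locally free, we
have $\lambda\circ\ind_m=\ind_{m+s}$.

In the rest of this section, $\E$ is a coherent $F$-module, and $m$, $\cL$, $\cN$ are chosen as in
\ref{car}.
\end{para}

\begin{prop}\label{fixed}
In $G^{(m+s)}$, we have $\lambda[\cL/\pi\cL]=F_X^{s*}[\cL/\pi\cL]$.
\end{prop}

\begin{proof}
For a coherent $\hD^{(m+s)}_\X$-module $\cP$, let $\cP[\pi]$ be the kernel of $\pi$ on $\cP$, and put
$$\delta(\cP):=[\cP/\pi\cP]-\bigl[\cP[\pi]\bigr]\in G^{(m+s)}.$$
By the snake lemma, $\delta$ is additive. It vanishes on modules killed by $\pi$, hence on all coherent
torsion modules, because $\X$ is quasi-compact. If $\cP_\Q\cong\cP'_\Q$, there is a map $\cP\to\cP'$
whose kernel and cokernel are torsion (\cite[3.4.5]{Be1}), and so $\delta(\cP)=\delta(\cP')$.

Consider the coherent modules $\cP_i:=\mathcal{T}or_i^{\hD_\X^{(m)}}(\hD_\X^{(m+s)},\cL)$. The module
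$\cL$ and the two sheaves of rings have no $\pi$-torsion, so there are exact sequences
$$0\longrightarrow\cP_i/\pi\cP_i\longrightarrow
\mathcal{T}or_i^{\D_X^{(m)}}(\D_X^{(m+s)},\cL/\pi\cL)\longrightarrow\cP_{i-1}[\pi]\longrightarrow0.$$
By Nakayama's lemma, they show that $\cP_i=0$ for $i>2d$. They also give
$\lambda[\cL/\pi\cL]=\sum_i(-1)^i\delta(\cP_i)$.

The sheaf $\hD^{(m+s)}_{\X,\Q}$ is flat over $\hD^{(m)}_{\X,\Q}$ (\cite[3.5.3]{Be1}). Hence $\cP_i$ is
torsion for $i>0$. By \eqref{model}, we have $(\cP_0)_\Q\cong(F^*\cL)_\Q$. Therefore
$\lambda[\cL/\pi\cL]=\delta(F^*\cL)$. Finally, $F^*\cL$ has no $\pi$-torsion and its reduction is
$F_X^{s*}(\cL/\pi\cL)$.
\end{proof}

\begin{theo}\label{main2}
In $G(T^*X)$, the class of $\gr\cN$ is a linear combination of the classes of the structure sheaves of
cotangent fibres $T_y^*X$ at closed points. In particular, if $n:=\dim\E>d$, then
$$\CC(\E)=0\quad\text{in }\CH_n(T^*X)_\Q.$$
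\end{theo}

\begin{proof}
By \ref{indiso}, we can write $[\cL/\pi\cL]=\ind_m(\kappa)$ with $\kappa\in G(X)$. Using \ref{indfrob},
\ref{lambda} and \ref{fixed} in turn, we get
$$F_X^{s*}\ind_m(F^s_{X*}\kappa)=\ind_{m+s}(\kappa)=\lambda(\ind_m\kappa)=F_X^{s*}\ind_m(\kappa).$$
The maps $F_X^{s*}\colon G^{(m)}\to G^{(m+s)}$ and $\ind_m$ are injective, so $F^s_{X*}\kappa=\kappa$.
By \ref{eigen}, $\kappa$ is a finite sum $\sum_yc_y[k(y)]$ with $c_y\in\Q$, and $F_{X*}\kappa=\kappa$.

Applying \ref{indfrob} again, we find $F_X^{m*}[\cN]=\ind_m(\kappa)=F_X^{m*}\ind_0(\kappa)$. Hence
$[\cN]=\ind_0(\kappa)$. The Koszul complex shows that $[k(y)]^\vee=(-1)^d[k(y)]$. So \eqref{grind}
gives
$$[\gr\cN]=(-1)^d\sum_yc_y\,[\cO_{T_y^*X}].$$
Now suppose $n>d$ and apply $\tau$. The component of dimension $n$ of the left-hand side is $\CC(\E)$.
That of the right-hand side is zero, since the fibres $T_y^*X$ have dimension $d$.
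\end{proof}

\subsection{Bounds on the dimension and holonomicity}

\begin{para}\label{FL}
We shall use the positivity theorem of Fulton and Lazarsfeld (\cite[Theorem II]{FL}), which holds in
every characteristic. Let $E$ be an ample vector bundle of rank $e$ on a projective variety over an
algebraically closed field. Let $C$ be an irreducible closed conical subvariety of dimension $e$ of the
total space of $E$. Then the intersection number of $C$ with the zero section is strictly positive.
\end{para}

\begin{theo}\label{bounds}
Let $\E$ be a coherent $F$-module on $\X$.
\begin{enumerate}
\item We have $\dim\E\leq2d-1$. In particular, $\E$ is holonomic if $d=1$.
\item Suppose that $d\geq2$, that $X$ is proper, and that $H^0(X,\Sym^j\mathcal T_X)=0$ for all
$j\geq1$. Then $\dim\E\leq2d-2$. In particular, $\E$ is holonomic if $d=2$.
\item Suppose that $X$ is projective and that $\Omega^1_X$ is ample. Then $\E$ is holonomic.
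\end{enumerate}
\end{theo}

\begin{proof}
We may assume that $n:=\dim\E>d$. By \ref{main2}, a positive multiple $Z$ of $\CC(\E)$ is rationally
equivalent to zero. The cycle $Z$ is effective, nonzero and conical.

1) The group $\CH_{2d}(T^*X)$ is free on the class of $T^*X$. Hence $n\neq2d$.

2) Suppose that $n=2d-1$. Then $Z$ is the divisor of a rational function on $T^*X$. This function is
regular, because $Z$ is effective and $T^*X$ is normal. By hypothesis, the ring
$\bigoplus_jH^0(X,\Sym^j\mathcal T_X)$ of regular functions on $T^*X$ is the field $H^0(X,\cO_X)$. So
$Z=0$, a contradiction.

3) Extend the scalars of $X$ and $Z$ to an algebraic closure of $k$, and fix a projective embedding of
$X$. Let $C\subset T^*X$ be an irreducible closed conical subvariety of dimension $>d$. Its image
$\varpi(C)$ is closed, since it is the intersection of $C$ with the zero section, and it has dimension
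$\geq1$. So a general hyperplane section $H$ meets $\varpi(C)$ and does not contain it. The cycle
$\varpi^*H\cdot C$ is then effective, nonzero and conical, of dimension $\dim C-1$.

After intersecting $Z$ with $n-d$ general hyperplane sections, we thus obtain a nonzero effective
conical cycle $Z'$ of dimension $d$. By \ref{FL}, its intersection number with the zero section is
strictly positive. But $Z'$ is rationally equivalent to zero, as $Z$ is. This is a contradiction.
\end{proof}

\begin{rema}
$(a)$ By Bernstein's inequality, \ref{alldim} and \ref{bounds}, the dimensions of the nonzero coherent
$F$-modules on $\hP^d_\V$ are exactly $d,\dots,2d-1$. The same holds on any formal scheme which is
\'etale over $\hA^d_\V$.

$(b)$ The second part of \ref{bounds} applies to a product of two proper curves of genus $\geq2$, whose
cotangent bundle is not ample. For $k$ algebraically closed, the third part applies to liftings of
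general complete intersections of large multidegree whose codimension is at least their dimension
(\cite{Xi}). By \ref{abelian}, it becomes false for $d\geq 2$ if $\Omega^1_X$ is assumed trivial instead
of ample.

$(c)$ The non-holonomic modules of \ref{main1} have infinite length. We do not know whether a coherent
$F$-module of finite length is always holonomic.
\end{rema}

\subsection{Application: direct images by closed immersions of special fibres}

\begin{prop}\label{push}
Let $\mathfrak S$ be a smooth formal scheme carrying a coherent $F$-module $\E$ which is not holonomic,
for example a toric formal scheme of relative dimension $\geq2$. Let $u_0\colon S\hookrightarrow X$ be
a closed immersion of special fibres, which is not assumed to lift. Then $u_{0+}\E$ is a coherent
$F$-module on $\X$ which is not holonomic.
\end{prop}

\begin{proof}
The functor $u_{0+}$ commutes with $F^*$ (\cite[3.4.4]{Be2}, \cite[4.3]{Be3}). It preserves coherence,
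and it is exact and faithful on coherent modules. Indeed, these properties are local on $\X$, so we may
lift $u_0$ and apply \cite[5.3.3]{Be3}. By Virrion's criterion (\cite[III.4]{Vi}), a coherent
$F$-module is holonomic if and only if the cohomology of its dual $\mathbb D(-)$ is concentrated in
degree $0$. So $\cH^i\mathbb D(\E)\neq0$ for some $i\neq0$. Caro's relative duality isomorphism for a
closed immersion of special fibres (\cite[\S2.4]{Ca2}) gives
$\mathbb D(u_{0+}\E)\cong u_{0+}\mathbb D(\E)$. Hence
$\cH^i\mathbb D(u_{0+}\E)\cong u_{0+}\cH^i\mathbb D(\E)\neq0$.
\end{proof}

\begin{coro}\label{blowup}
Suppose that $X$ is projective of dimension $d\geq3$ and that $\Omega^1_X$ is ample. Let
$\widetilde\X$ be the blow-up of $\X$ along a $\V$-point. Then every coherent $F$-module on $\X$ is
holonomic, whereas $\widetilde\X$ carries a coherent $F$-module which is not holonomic.
\end{coro}

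\begin{proof}
The first assertion is \ref{bounds}. For the second, apply \ref{alldim} and \ref{push} to the
exceptional divisor, which is isomorphic to $\hP^{d-1}_\V$.
\end{proof}

\end{document}
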